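\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{sp}
\title[Katz's and Yokoyama's algorithms]{A short proof of the equivalence of Katz's and Yokoyama's algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Under Harnad duality, Yokoyama's extension appends one matrix to a tuple and
his restriction deletes one. From this we obtain a short, self-contained proof
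of Oshima's theorem that Katz's and Yokoyama's algorithms for Fuchsian systems
are equivalent.
\end{abstract}
\maketitle

\section{Introduction}
Katz \cite{Kz} reduces every irreducible rigid local system on a punctured
sphere to rank one by two kinds of operations. Dettweiler and Reiter
\cite{DR,DR2} carry them over to Fuchsian systems
\begin{equation}
 \frac{du}{dx}=\sum_{j=1}^p\frac{B_j}{x-t_j}u
\end{equation}
of Schlesinger canonical form (SCF). Such a system is given by a \textsl{tuple}
$\mathbf B=(B_1,\dots,B_p)$ of endomorphisms of a finite-dimensional complex
vector space $W$; the positions of the points $t_j$ will play no role.
Its \textsl{rank} is $\ord\mathbf B:=\dim W$ and its residue at infinity is
$B_0:=-(B_1+\dots+B_p)$. The tuple is \textsl{irreducible} if $W\ne0$ and the
$B_j$ have no common invariant subspace other than $0$ and $W$.
We write $\mathbf B\ne0$ if some $B_j$ is nonzero, and $\sim$ for simultaneous
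conjugacy.

The \textsl{addition} is $M_\mu(\mathbf B):=(B_1+\mu_1,\dots,B_p+\mu_p)$.
For $\lambda\in\mathbb C$ define endomorphisms $G_j$ of $W^p$ and two invariant
subspaces by
\begin{gather*}
 (G_ju)_i:=\delta_{ij}(B_1u_1+\dots+B_pu_p+\lambda u_j),\\
 \mathcal K:=\ker B_1\oplus\dots\oplus\ker B_p,\qquad
 \mathcal L_\lambda:=\ker(G_1+\dots+G_p).
\end{gather*}
The \textsl{middle convolution} $mc_\lambda(\mathbf B)$ is the tuple induced by
$(G_1,\dots,G_p)$ on the quotient $W^p/(\mathcal K+\mathcal L_\lambda)$.
Let $T_\sigma$ permute the entries of a tuple and let $T_{(j,\infty)}$ replace
$B_j$ by $B_0$. We refer to $M_\mu$, $mc_\lambda$, $T_\sigma$ and
$T_{(j,\infty)}$ as \textsl{Katz operations}. To compare tuples of different
lengths we identify $\mathbf B$ with $(\mathbf B,0)$.

Yokoyama \cite{Yo} works instead with systems
\begin{equation}\label{eq:ONF}
 (x-T)\frac{du}{dx}=Au,\qquad T=t_1e_1+\dots+t_pe_p,
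\end{equation}
of Okubo normal form (ONF). Here $A=(A_{ij})$ is a \textsl{block matrix}, that
is, an endomorphism of a graded space $V=V_1\oplus\dots\oplus V_p$, and $e_j$ is
the projection onto $V_j$. We put $n=\dim V$ and $n_j=\dim V_j$, allowing
$n_j=0$. For block matrices, $\sim$ means conjugacy by a graded isomorphism.
We call $A$ \textsl{irreducible} if $V\ne0$ and the only graded $A$-invariant
subspaces are $0$ and $V$. This property is unchanged when a scalar is added
to $A$, and a scalar matrix has it only when $n=1$.
Written in SCF, \eqref{eq:ONF} has the tuple
\[
 \res A:=(e_1A,\dots,e_pA).
\]

In the generality given to them by Oshima \cite{Os}, Yokoyama's operations are
the following. The \textsl{Euler transformation} is $E_\lambda(A):=A+\lambda$.
The \textsl{extension} adds the summand
$V_{p+1}:=\IM(A-\rho_1)(A-\rho_2)$ and is given on $V\oplus V_{p+1}$ by
\begin{equation}\label{eq:E}
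 E_{\rho_1,\rho_2}(A):=
 \begin{pmatrix}A&1\\ -(A-\rho_1)(A-\rho_2)&\rho_1+\rho_2-A\end{pmatrix},
\end{equation}
where $1$ is the inclusion. The \textsl{restriction} $R_j$ removes the $j$-th
block row and column and, if $j$ is not the last index, moves the last summand
to the $j$-th place. These formulas make sense for any block matrix.
We call an operation \textsl{admissible} at $A$ if $A$ is irreducible and
invertible and the corresponding condition below holds.
\begin{itemize}
\item For $E_\lambda$: the matrix $A+\lambda$ is invertible. This is the
 \textsl{generic} Euler transformation of \cite{Os}.
\item For $E_{\rho_1,\rho_2}$: we have $\rho_1\rho_2\ne0$ and
 $A\ne\rho_1,\rho_2$. The latter is automatic if $n\ge2$.
\item For $R_j$: the minimal polynomial of $A$ is a quadratic
 $(z-\mu_1)(z-\mu_2)$, and $\mu_1+\mu_2$ is not an eigenvalue of $A_{jj}$.
\end{itemize}

Oshima expresses the extension and the restriction through Katz operations and
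proves that the two algorithms are equivalent
\cite[Theorems~3.8, 4.1 and 5.5]{Os}. His proof rests on the theorems of
\cite{DR,DR2} on the composition of middle convolutions and on their effect on
irreducibility and Riemann schemes. It computes two successive middle
convolutions on subquotients to identify the extension, follows Riemann
schemes through two more to identify the restriction, and then simplifies
words in these operations.

In this note we replace those steps by one observation. To a tuple $\mathbf B$
attach the block matrix $\Phi(\mathbf B)$ whose $(i,j)$ block is
$B_i\colon\IM B_j\to\IM B_i$. Then, up to scalar shifts of the block matrices,
the operations correspond as follows.
\begin{center}
\smallskip
\begin{tabular}{l|l}
 on $\mathbf B$ & on $\Phi(\mathbf B)$\\ \hline
 middle convolution & no change\\
 appending a matrix that makes the sum scalar & extension\\
 deleting a matrix & restriction
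\end{tabular}
\smallskip
\end{center}
Appending and deleting generate all the other Katz operations, and the
equivalence follows (Theorem~\ref{thm:eq}). The proof uses only elementary
linear algebra and quotes no result of \cite{DR,DR2,Os}. It also shows that two
Euler transformations always suffice. We recover Oshima's formulas with their
Riemann schemes in Theorems~\ref{thm:ext} and \ref{thm:rest}, and his reduction
theorems in Theorem~\ref{thm:red}. No matrix is assumed to be semisimple.

The first line of the table is known, and Section~\ref{sec:mc} only supplies
short proofs of known facts. The correspondence is a case of Harnad duality
\cite{Ha}. Its relation to the middle convolution is due to Boalch \cite{Bo}
and Yamakawa \cite{Ya}; see also Kawakami \cite{Ka} and \cite[Lemma~2.4]{Os}.
The change of basis in Lemma~\ref{lem:key} has a counterpart in
\cite[\S3]{Os}, and the idea of producing an addition from two extensions and
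two restrictions is that of \cite[Lemma~5.3]{Os}. Our contribution is to read
Yokoyama's operations as the last two lines of the table and to derive the
theorems from this reading.

\section{Katz's middle convolution}\label{sec:mc}
For a tuple $\mathbf B$ on $W$, let $V$ be the external direct sum of the spaces
$V_j=\IM B_j$, and define
\[
 P\colon W\to V,\quad w\mapsto(B_jw)_j,\qquad\qquad
 Q\colon V\to W,\quad (v_j)_j\mapsto v_1+\dots+v_p.
\]
Then $Q$ is injective on each $V_j$, and
\begin{equation}\label{eq:PQ}
 \Phi(\mathbf B)=PQ,\qquad B_j=Qe_jP,\qquad e_jPW=V_j.
\end{equation}
In the other direction, a block matrix $X$ gives the tuple
\[
 \Psi(X):=(Xe_1,\dots,Xe_p)\big|_{\IM X},
\]
whose entries add up to $X|_{\IM X}$. Both constructions respect $\sim$, as do
all the operations of the introduction.

\begin{defn}
A tuple $\mathbf B$ is \textsl{nondegenerate} if $\bigcap_j\ker B_j=0$ and
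$\sum_j\IM B_j=W$, that is, if $P$ is injective and $Q$ is surjective.
A block matrix $X$ is \textsl{nondegenerate} if $\ker X\cap V_j=0$ and
$e_j\IM X=V_j$ for every $j$.
\end{defn}

\begin{lem}\label{lem:dual}
{\rm i)} Up to $\sim$, the maps $\Phi$ and $\Psi$ are mutually inverse
bijections between nondegenerate tuples and nondegenerate block matrices.

{\rm ii)} These bijections preserve irreducibility.

{\rm iii)} A nonzero irreducible tuple or block matrix is nondegenerate.
\end{lem}
\begin{proof}
i) Let $\mathbf B$ be nondegenerate and $X=PQ$. Then $\ker X=\ker Q$ and
$\IM X=\IM P$, so $X$ is nondegenerate. Since $PB_j=Xe_jP$, the isomorphism
$P\colon W\to\IM X$ gives $\mathbf B\sim\Psi(X)$.

Let $X$ be nondegenerate, $W=\IM X$ and $\mathbf B=\Psi(X)$. Then
$\IM B_j=XV_j$, and $g(v):=(Xe_jv)_j$ is a graded isomorphism of $V$ onto
$\bigoplus_j\IM B_j$. We have $P=g|_W$ and $Qg=X$. Thus $P$ is injective, $Q$ is
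surjective, and $PQg=gX$.

ii) Let $\mathbf B$ be nondegenerate and $X=PQ$; note that $V=0$ if and only if
$W=0$. Suppose $\mathbf B$ is irreducible and $V'\ne0$ is graded and
$X$-invariant. Then $QV'\ne0$ and $B_jQV'=Qe_jXV'\subset QV'$. Hence $QV'=W$,
and $V_j=e_jPQV'\subset V'$ for all $j$.

Suppose $X$ is irreducible and $W'\ne0$ is invariant under $\mathbf B$. Put
$V'=\bigoplus_je_jPW'\ne0$. Then $QV'\subset W'$, so
$XV'\subset PW'\subset V'$. Hence $V'=V$ and $W=QV\subset W'$.

iii) If $\mathbf B\ne0$, the invariant subspace $\bigcap_j\ker B_j$ is proper
and the invariant subspace $\sum_j\IM B_j$ is nonzero. If $X\ne0$, the same
holds for the graded invariant subspaces $\bigoplus_j(\ker X\cap V_j)$ and
$\bigoplus_je_j\IM X$.
\end{proof}

\begin{prop}\label{prop:mc}
If $\mathbf B$ is nondegenerate, then
$mc_\lambda(\mathbf B)\sim\Psi(\Phi(\mathbf B)+\lambda)$ for all
$\lambda\in\mathbb C$.
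\end{prop}
\begin{proof}
Put $Y=PQ+\lambda$ and $G=G_1+\dots+G_p$. The map $\pi\colon W^p\to V$,
$u\mapsto(B_ju_j)_j$, is surjective with kernel $\mathcal K$, and
$\pi G_j=e_jY\pi$. So the surjection $Y\pi\colon W^p\to\IM Y$ intertwines $G_j$
with $Ye_j$. As $Y\pi=\pi G$, its kernel is $\{u\,;\,Gu\in\mathcal K\}$.

This kernel contains $\mathcal K+\mathcal L_\lambda$, because $G=\lambda$ on
$\mathcal K$. Conversely, let $Gu\in\mathcal K$. If $\lambda\ne0$, then
$u-\lambda^{-1}Gu\in\mathcal L_\lambda$. If $\lambda=0$, the components of $Gu$
are all equal, so they lie in $\bigcap_j\ker B_j=0$. In both cases
$u\in\mathcal K+\mathcal L_\lambda$.
\end{proof}

\begin{cor}\label{cor:mc}
Let $\mathbf B$ be irreducible and $\ord mc_\lambda(\mathbf B)>0$. Then
$\mathbf B$ and $mc_\lambda(\mathbf B)$ are both nonzero and irreducible, and
$\Phi(mc_\lambda(\mathbf B))\sim\Phi(\mathbf B)+\lambda$.
\end{cor}
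\begin{proof}
We have $\mathbf B\ne0$, since otherwise $\mathcal K=W^p$. The matrix
$\Phi(\mathbf B)+\lambda$ is then irreducible by Lemma~\ref{lem:dual} and
nonzero by Proposition~\ref{prop:mc}. Apply Lemma~\ref{lem:dual} to it.
\end{proof}

If $A$ is an invertible block matrix, then $A$ and $\res A$ are nondegenerate
and $\IM e_jA=V_j$. Therefore
\begin{equation}\label{eq:res}
 \Phi(\res A)=A,\qquad \Psi(A)\sim\res A,\qquad
 mc_\lambda(\res A)\sim\Psi(A+\lambda).
\end{equation}
In particular an admissible $E_\lambda$ is the middle convolution $mc_\lambda$.
Moreover an invertible $A$ is irreducible exactly when $\res A$ is, which is
called \textsl{linear irreducibility} in \cite{Os}. Whenever $\res A$ is nonzero
and irreducible, $A$ is invertible, since $\ker A=\bigcap_j\ker e_jA$.

We record the Jordan form of an endomorphism $Z$ by the list $\Sp Z$ of symbols
\[
 [\tau]_{(m)},\qquad m=\rank(Z-\tau)^{k-1}-\rank(Z-\tau)^k
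 \qquad(\tau\in\mathbb C,\ k\ge1),
\]
in which symbols with $m=0$ are ignored. Directly from the definition,
\begin{equation}\label{eq:sp}
 \Sp Z=\bigl\{[\tau]_{(\dim\ker(Z-\tau))}\bigr\}\cup
 \Sp\bigl(Z|_{\IM(Z-\tau)}\bigr).
\end{equation}
The \textsl{Riemann scheme} of $\mathbf B$ has the columns
$\Sp B_0,\dots,\Sp B_p$. For $\res A$ with $A$ invertible, the column at
$\infty$ is $\Sp(-A)$, and by \eqref{eq:sp} the column at $t_j$ is
$\{[0]_{(n-n_j)}\}\cup\Sp A_{jj}$.

\section{Yokoyama's extending operation}
For $c\in\mathbb C$ put
\[
 \mathbf B^c:=(B_1,\dots,B_p,\ c-B_1-\dots-B_p).
\]
This tuple has the same invariant subspaces as $\mathbf B$, and it is
nondegenerate if $\mathbf B$ is. The following lemma is the central point of
the note.

\begin{lem}\label{lem:key}
Let $\mathbf B$ be nondegenerate, $A\sim\Phi(\mathbf B)+\rho_1$ and
$c=\rho_2-\rho_1$. Then
\[
 E_{\rho_1,\rho_2}(A)\sim\Phi(\mathbf B^c)+\rho_1.
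\]
\end{lem}
\begin{proof}
We may assume $A=X+\rho_1$ with $X=PQ$. The appended matrix is $C=c-QP$, and
$PC=(c-X)P$. Since $P$ is injective with image $\IM X$, it maps $\IM C$
isomorphically onto $\IM X(c-X)=V_{p+1}$. Conjugation by $\diag(1,P|_{\IM C})$
gives
\[
 \Phi(\mathbf B^c)=\begin{pmatrix}PQ&P\\ CQ&C\end{pmatrix}
 \sim\begin{pmatrix}X&1\\ X(c-X)&c-X\end{pmatrix}
 =E_{\rho_1,\rho_2}(A)-\rho_1.\qedhere
\]
\end{proof}

Keep the hypotheses of the lemma. Write $\hat A=E_{\rho_1,\rho_2}(A)$ and define
$m_1,m_2$ by
\begin{equation}\label{eq:m}
 m_1=\dim\ker(A-\rho_1),\qquad m_1+m_2=\dim\ker(A-\rho_1)(A-\rho_2).
\end{equation}
By Lemma~\ref{lem:dual} we have $\Psi(A-\rho_1)\sim\mathbf B$ and
$\Psi(\hat A-\rho_1)\sim\mathbf B^c$. These tuples have the same rank, and the
entries of the second add up to $c$. Hence
\begin{equation}\label{eq:quad}
 (\hat A-\rho_1)(\hat A-\rho_2)=0,\qquad \rank(\hat A-\rho_1)=n-m_1.
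\end{equation}
Also $n_{p+1}=n-m_1-m_2$ by definition. Applying \eqref{eq:sp} twice to $A$ and
once to $\hat A$, we get
\begin{equation}\label{eq:spE}
\begin{split}
 \Sp A&=\bigl\{[\rho_1]_{(m_1)},[\rho_2]_{(m_2)}\bigr\}\cup
   \Sp(\rho_1+\rho_2-\hat A_{p+1,p+1}),\\
 \Sp\hat A&=\bigl\{[\rho_1]_{(n-m_2)},[\rho_2]_{(n-m_1)}\bigr\}.
\end{split}
\end{equation}

The next theorem contains \cite[Theorem~3.8]{Os}, where $A-\tau$ is assumed to
be nondegenerate for every $\tau$.

\begin{thm}[Extending operation]\label{thm:ext}
Let $A$ be invertible, let $\rho_1\rho_2\ne0$, and let $A-\rho_1$ and $A-\rho_2$
be nondegenerate. Then $\hat A=E_{\rho_1,\rho_2}(A)$ is invertible and
\begin{equation}\label{eq:Emc}
 \res\hat A\sim mc_{\rho_1}\circ M_{(0,\dots,0,\rho_2-\rho_1)}\circ
 T_{(p+1,\infty)}\circ mc_{-\rho_1}(\res A).
\end{equation}
Every $\hat A-\tau$ is nondegenerate, and $\hat A$ is irreducible if and only if
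$A$ is. If
\[
 \Sp A=\bigl\{[\rho_1]_{(m_1)},[\rho_2]_{(m_2)},[\mu_3]_{(m_3)},\dots,
 [\mu_q]_{(m_q)}\bigr\}
\]
with $m_1,m_2$ as in \eqref{eq:m}, the extended system has rank
$\hat n=2n-m_1-m_2$ and Riemann scheme
\[
 \begin{Bmatrix}
  x=\infty & x=t_j\ (j\le p) & x=t_{p+1}\\
  {}[-\rho_1]_{(n-m_2)} & [0]_{(\hat n-n_j)} & [0]_{(n)}\\
  {}[-\rho_2]_{(n-m_1)} & \Sp A_{jj} &
   [\rho_1+\rho_2-\mu_\nu]_{(m_\nu)}\ (3\le\nu\le q)
 \end{Bmatrix}.
\]
\end{thm}
\begin{proof}
Lemma~\ref{lem:key} applies to $\mathbf B=\Psi(A-\rho_1)$, so $\hat A$ is
invertible by \eqref{eq:quad}. On the right of \eqref{eq:Emc}, the first
operation produces $\mathbf B$ by \eqref{eq:res}, and the next two produce
$\mathbf B^c$. By Proposition~\ref{prop:mc} and Lemma~\ref{lem:key}, the last
one produces $\Psi(\hat A)\sim\res\hat A$.

The matrix $\hat A-\rho_1\sim\Phi(\mathbf B^c)$ is nondegenerate. So is
$\hat A-\rho_2$, because \eqref{eq:E} is symmetric in $\rho_1$ and $\rho_2$.
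Every other $\hat A-\tau$ is invertible. By Lemma~\ref{lem:dual}, the
irreducibility of any one of $A$, $\mathbf B$, $\mathbf B^c$, $\hat A$ is
equivalent to that of the next. The Riemann scheme is read from \eqref{eq:spE}.
\end{proof}

\section{Yokoyama's restricting operation}
The $(i,j)$ block of $\Phi(\mathbf B)$ depends only on $B_i$ and $B_j$.
So deleting or permuting entries of $\mathbf B$ deletes or permutes the
corresponding block rows and columns of $\Phi(\mathbf B)$. Since a permutation
of the blocks of $A$ acts on $\res A$ as $T_\sigma$, it is enough to treat the
restriction at the last index.

\begin{thm}[Restricting operation]\label{thm:rest}
Let $A$ be irreducible and invertible, with minimal polynomial
$(z-\mu_1)(z-\mu_2)$. Then $\check A=R_p(A)$ is irreducible and
$A\sim E_{\mu_1,\mu_2}(\check A)$. The matrix $\check A$ is invertible if and
only if $\mu_1+\mu_2$ is not an eigenvalue of $A_{pp}$. In that case
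\begin{equation}\label{eq:Rmc}
 \res\check A\sim mc_{\mu_1}\circ T_{(p,\infty)}\circ
 M_{(0,\dots,0,\mu_1-\mu_2)}\circ mc_{-\mu_1}(\res A),
\end{equation}
and with $\check n=n-n_p$, $m_1=\dim\ker(A-\mu_1)$ and $m_2=n-m_1$, the
restricted system has the Riemann scheme
\[
 \begin{Bmatrix}
  x=\infty & x=t_j\ (j<p)\\
  {}[-\mu_1]_{(m_1-n_p)} & [0]_{(\check n-n_j)}\\
  {}[-\mu_2]_{(m_2-n_p)} & \Sp A_{jj}\\
  \Sp(A_{pp}-\mu_1-\mu_2) &
 \end{Bmatrix}.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual}, the tuple $\Psi(A-\mu_1)$ is irreducible. Its entries
add up to $c=\mu_2-\mu_1$, so it equals $\mathbf B^c$ for an irreducible
$(p-1)$-tuple $\mathbf B$. Thus
\[
 A\sim\Phi(\mathbf B^c)+\mu_1,\qquad \check A\sim\Phi(\mathbf B)+\mu_1.
\]
If $\mathbf B$ were zero, then $V=V_p$, and irreducibility would force $n=1$,
contrary to the degree of the minimal polynomial. So $\mathbf B$ is
nondegenerate, $\check A$ is irreducible, and
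$A\sim E_{\mu_1,\mu_2}(\check A)$ by Lemma~\ref{lem:key}.

Let $\check m_1,\check m_2$ be the numbers \eqref{eq:m} for
$\check A,\mu_1,\mu_2$. Then $m_2=\check n-\check m_1$ by \eqref{eq:quad}, and
$n_p=\check n-\check m_1-\check m_2$. Hence $\check m_i=m_i-n_p$, and
\eqref{eq:spE} reads
\[
 \Sp\check A=\bigl\{[\mu_1]_{(m_1-n_p)},[\mu_2]_{(m_2-n_p)}\bigr\}\cup
 \Sp(\mu_1+\mu_2-A_{pp}).
\]
As $\mu_1\mu_2\ne0$, this gives the criterion for invertibility and the Riemann
scheme. Finally, the first operation on the right of \eqref{eq:Rmc} produces
$\mathbf B^c$, the next two produce $(\mathbf B,0)$, and the last one produces
$\Psi(\check A)\sim\res\check A$.
\end{proof}

\section{Equivalence of algorithms}
For $1\le j\le p$ and $c\in\mathbb C$, let $s_{j,c}$ be the operation on
$p$-tuples $\mathbf C$ that replaces $C_j$ by $c-C_1-\dots-C_p$. In other
words, it forms $\mathbf C^c$, deletes the $j$-th entry and puts the last entry
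in its place. The new entries add up to $c-C_j$. Therefore $s_{j,c}$ is an
involution, and
\begin{equation}\label{eq:gen}
\begin{gathered}
 T_{(j,\infty)}=s_{j,0},\qquad
 T_{(i,j)}=s_{i,0}\circ s_{j,0}\circ s_{i,0}\quad(i\ne j),\\
 M_{(0,\dots,0,c,0,\dots,0)}=s_{j,c}\circ s_{j,0}\qquad
 (\text{$c$ in the $j$-th place}).
\end{gathered}
\end{equation}
The formula for the transposition $T_{(i,j)}$ holds because $s_{j,0}$ exchanges
$C_0$ and $C_j$.

\begin{lem}\label{lem:step}
Let $\mathbf C$ and $\mathbf C'=s_{j,c}(\mathbf C)$ be distinct nonzero
irreducible tuples. Suppose that $Y=\Phi(\mathbf C)+r$ and
$Y'=\Phi(\mathbf C')+r'$ are invertible and that $r,r'\notin\{0,-c\}$. Then
\[
 Y'\sim R_j\circ E_{r'-r}\circ E_{r,r+c}(Y),
\]
and the three operations are admissible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:key}, the operations produce in turn
$\Phi(\mathbf C^c)+r$, then $\Phi(\mathbf C^c)+r'$, and then
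$\Phi(\mathbf C')+r'$. All these matrices and $Y$ are irreducible by
Lemma~\ref{lem:dual}. They are invertible by \eqref{eq:quad} and the hypotheses.

One of the entries $C_j\ne C'_j$ of $\mathbf C^c$ is nonzero, and deleting it
leaves $\mathbf C$ or $\mathbf C'$ up to order. So $\mathbf C^c$ has at least two
nonzero entries, and the irreducible matrix $\Phi(\mathbf C^c)$ is not scalar.
It follows that $Y\ne r,r+c$, since otherwise the extension would leave the
scalar $Y$ unchanged. It also follows from \eqref{eq:quad} that the minimal
polynomial of $\Phi(\mathbf C^c)+r'$ is quadratic. As $Y'$ is invertible,
Theorem~\ref{thm:rest} shows that $R_j$ is admissible.
\end{proof}

\begin{thm}\label{thm:eq}
Let $\mathbf A$ be an irreducible $p$-tuple, and let $\mathbf B$ arise from it by
finitely many Katz operations on $p$-tuples. Let $\alpha,\beta\in\mathbb C$ be any
numbers for which
\[
 mc_\alpha(\mathbf A)\sim\res A\quad\text{and}\quad
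 mc_\beta(\mathbf B)\sim\res B
\]
are systems of ONF of positive rank. Then, up to $\sim$, admissible operations
lead from $A$ to $B$ in each of the following ways:

{\rm i)} by one Euler transformation, then finitely many pairs
$R_j\circ E_{\rho_1,\rho_2}$, and then one more Euler transformation;

{\rm ii)} by finitely many triples $R_j\circ E_\epsilon\circ E_{\rho_1,\rho_2}$
with $1\le j\le p$.

\noindent
Conversely, every admissible Euler transformation, extension or restriction is
a composite of Katz operations.
\end{thm}
\begin{proof}
The converse is contained in \eqref{eq:res}, \eqref{eq:Emc} and \eqref{eq:Rmc}.

By \eqref{eq:gen} there is a chain
$\mathbf A=\mathbf C^{(0)},\dots,\mathbf C^{(N)}=\mathbf B$ in which every step is
some $mc_\lambda$ or some $s_{j,c}$. No term has rank $0$, since
$mc_\beta(\mathbf B)$ would then have rank $0$. By Corollary~\ref{cor:mc} and
induction, all terms are irreducible. The same corollary shows that
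$\mathbf A$, $\mathbf B$ and the terms before and after each middle convolution
are nonzero. Together with \eqref{eq:res} and the remarks after it, it also
shows that $A$ and $B$ are irreducible and invertible, with
\[
 A\sim\Phi(\mathbf A)+\alpha,\qquad B\sim\Phi(\mathbf B)+\beta.
\]

We may assume that all terms are nonzero. Indeed, a zero term has rank one and
lies in a run of steps $s_{j,c}$ between two nonzero tuples. In rank one
$s_{j,c}$ can give the $j$-th entry any value. So we replace the run by one that
first sets the entries whose final value is nonzero, and then the others.
We also drop each step $s_{j,c}$ that leaves its tuple unchanged.

i) Given $r_0\in\mathbb C$, put $r_{k+1}=r_k-\lambda$ if the step from
$\mathbf C^{(k)}$ is $mc_\lambda$, and $r_{k+1}=r_k$ if it is $s_{j,c}$. Let
$Y_k=\Phi(\mathbf C^{(k)})+r_k$. For all but finitely many $r_0$, every $Y_k$ is
invertible and $r_k\notin\{0,-c\}$ at each step $s_{j,c}$. Fix such an $r_0$.
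At a middle convolution, $Y_{k+1}\sim Y_k$ by Corollary~\ref{cor:mc}. At a step
$s_{j,c}$, Lemma~\ref{lem:step} gives
\[
 Y_{k+1}\sim R_j\circ E_{r_k,r_k+c}(Y_k)
\]
with admissible operations. Since $Y_0\sim E_{r_0-\alpha}(A)$ and
$B\sim E_{\beta-r_N}(Y_N)$, this proves i).

ii) A pair is a triple with $\epsilon=0$, so it remains to write an admissible
$Y\mapsto Y+\lambda$ in terms of triples. Choose $r\notin\{0,-\lambda\}$ with
$Y\ne r$, and put $\mathbf C=\Psi(Y-r)$. Then $\mathbf C$ is nonzero and
irreducible, and $Y\sim\Phi(\mathbf C)+r$. Choose $c$, and then $r'$, outside
suitable finite sets. Since $s_{1,c}$ is an involution, Lemma~\ref{lem:step}
applies to both arrows in
\[
 \Phi(\mathbf C)+r\ \longmapsto\ \Phi(s_{1,c}(\mathbf C))+r'
 \ \longmapsto\ \Phi(\mathbf C)+r+\lambda.\qedhere
\]
\end{proof}

\begin{rem}
Part ii) is \cite[Theorem~5.5]{Os}. If $\mathbf A\ne0$, our condition on
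$\alpha$ holds whenever $\Phi(\mathbf A)+\alpha$ is invertible. So it holds for
generic $\alpha$, and for $\alpha=0$ if $\mathbf A$ is of ONF. The same applies
to $\beta$. Thus positivity of the ranks only excludes $\mathbf A=0$ and
$\mathbf B=0$. This exclusion is tacit in \cite{Os} and cannot be avoided: an
addition makes the zero tuple of rank one nonzero, but its middle convolutions
have rank $0$, and Yokoyama's operations keep a system of rank $0$ at rank $0$.
\end{rem}

\section{Reduction process}
We finish by deducing \cite[Theorems~6.1 and 6.4]{Os}. The descent is Katz's
\cite{Kz}, and we include it because it is short in the present notation.

Let $z(Z)$ be the sum of the squares $m^2$ over the symbols $[\tau]_{(m)}$ of
$\Sp Z$; it is the dimension of the centralizer of $Z$. Let $\mathbf B$ be an
irreducible tuple of rank $w$, and let $k_j$ be the largest dimension of an
eigenspace of $B_j$ for $0\le j\le p$. Put
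\[
 \idx\mathbf B:=\sum_{j=0}^pz(B_j)-(p-1)w^2,\qquad
 d(\mathbf B):=\sum_{j=0}^pk_j-(p-1)w.
\]
The tuple is \textsl{rigid} if $\idx\mathbf B=2$ and \textsl{basic} if
$d(\mathbf B)\le0$. A tuple of rank one is rigid. A basic tuple is not, because
$z(B_j)\le k_jw$ gives $\idx\mathbf B\le w\,d(\mathbf B)$.

\begin{thm}\label{thm:red}
Let $A$ be irreducible and invertible. If $\res A$ is rigid, finitely many
admissible operations lead from $A$ to a system of ONF of rank one.
Otherwise they lead to a system of ONF that is a middle convolution of a basic
tuple.
\end{thm}
\begin{proof}
Let $\mathbf B\ne0$ be irreducible of rank $w$, and let $X=\Phi(\mathbf B)$ have
size $n=\sum_jn_j$. By \eqref{eq:sp} we have
$z(B_j)=(w-n_j)^2+z(X_{jj})$ for $j\ge1$, and $z(X)=(n-w)^2+z(B_0)$. Hence
\[
 \idx\mathbf B=z(X)-n^2+\sum_{j=1}^p\bigl(z(X_{jj})+n_j^2\bigr).
\]
The right side is unchanged by a scalar shift of $X$. So by
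Corollary~\ref{cor:mc} a middle convolution of positive rank preserves $\idx$,
and additions clearly do.

Suppose $w\ge2$ and $d(\mathbf B)>0$. After an addition we have $n_j=w-k_j$ for
$j\ge1$. Choose $\lambda$ with $\dim\ker(B_0-\lambda)=k_0$. The injection $P$
maps this kernel into $\ker(X+\lambda)$, and $X$ is not scalar because
$n\ge w\ge2$. Thus
\[
 0<\ord mc_\lambda(\mathbf B)=\rank(X+\lambda)\le n-k_0=w-d(\mathbf B)<w.
\]
Starting from $\res A$ and repeating this step, we reach a tuple $\mathbf B$
that has rank one if $\res A$ is rigid, and is basic otherwise. In the first case
a further addition makes $\mathbf B=(1,0,\dots,0)$, so that $\Phi(\mathbf B)$ has
size one. In both cases apply Theorem~\ref{thm:eq} to $\mathbf A=\res A$, with
$\alpha=0$ and any $\beta$ for which $\Phi(\mathbf B)+\beta$ is invertible.
\end{proof}

\begin{thebibliography}{DR2}
\bibitem[Bo]{Bo} P.~Boalch,
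 \textit{From Klein to Painlev\'e via Fourier, Laplace and Jimbo},
 Proc. London Math. Soc. (3) \textbf{90} (2005), 167--208.
\bibitem[DR]{DR} M.~Dettweiler and S.~Reiter,
 \textit{An algorithm of Katz and its application to the inverse Galois problem},
 J. Symbolic Comput. \textbf{30} (2000), 761--798.
\bibitem[DR2]{DR2} M.~Dettweiler and S.~Reiter,
 \textit{Middle convolution of Fuchsian systems and the construction of rigid
 differential systems}, J. Algebra \textbf{318} (2007), 1--24.
\bibitem[Ha]{Ha} J.~Harnad,
 \textit{Dual isomonodromic deformations and moment maps to loop algebras},
 Comm. Math. Phys. \textbf{166} (1994), 337--365.
\bibitem[Kz]{Kz} N.~M.~Katz,
 \textit{Rigid Local Systems}, Annals of Mathematics Studies \textbf{139},
 Princeton University Press, 1996.
\bibitem[Ka]{Ka} H.~Kawakami,
 \textit{Generalized Okubo systems and the middle convolution},
 Int. Math. Res. Not. (2010), 3394--3421.
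\bibitem[Os]{Os} T.~Oshima,
 \textit{Katz's middle convolution and Yokoyama's extending operation},
 Opuscula Math. \textbf{35} (2015), 665--688; arXiv:0812.1135.
 Statement numbers refer to the arXiv version.
\bibitem[Ya]{Ya} D.~Yamakawa,
 \textit{Middle convolution and Harnad duality},
 Math. Ann. \textbf{349} (2011), 215--262; arXiv:0911.3863.
\bibitem[Yo]{Yo} T.~Yokoyama,
 \textit{Construction of systems of differential equations of Okubo normal form
 with rigid monodromy}, Math. Nachr. \textbf{279} (2006), 327--348.
\end{thebibliography}
\end{document}
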